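# Atom Interferometer Simulation at Polylogarithmic Cost – Elastic Scattering with Mean-Field Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

Position-space solvers cover every regime of elastic light-pulse diffraction, but their grids must span the interferometer while resolving the optical wavelength. We show that this cost can be avoided. A Fourier decomposition in the laser phases splits the wave function into branches. We prove that these stay exponentially localised around classical phase-space trajectories, even with distorted beams, gravity gradients, rotations and mean-field interactions. An error $\varepsilon$ then requires only a polylogarithmic number of amplitudes in $1/\varepsilon$. The constants depend on the initial shape, the weighted pulse area and the accumulated mean-field phase, and not separately on the arm separation or the wavelength. For a freely falling three-dimensional condensate with any repulsive interaction strength and fixed plane-wave pulses, the number of amplitudes is independent of the interrogation time $T$. The whole simulation takes a number of operations polynomial in $\ln(T/\varepsilon)$. All results are analytical.

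## Introduction and motivation

Fitzek et al. [1] treat light pulses as external potentials and propagate the Schrödinger or Gross–Pitaevskii equation by the split-operator method. One time step costs $\mathcal O(N_{\rm grid}\log N_{\rm grid})$ operations, whatever the beam profile or interaction. However, $N_{\rm grid}$ is at least of the order of the arm separation divided by the wavelength, and the accuracy is assessed by numerical tests. The method has since been applied in three dimensions [2].

Several approaches reduce this cost. Roth et al. [3] separate the dynamics into independent families of momentum states. This requires a sinusoidal potential and no interactions, and the number of families grows with the size of the interferometer unless they are sampled. Closest to the present work is the slowly-varying envelope approximation [4], in the form given by Jamison, Kutz and Gupta [5]. It assigns one envelope to each momentum class and includes interactions, with an error that is estimated perturbatively and checked numerically.

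Quantics tensor trains compress the grid, with ranks found during the computation [6]. Hagedorn wave packets [7] describe a single localised packet efficiently, but not one that splits [8]. Rigorous multiphase methods for the nonlinear Schrödinger equation [9,10] treat oscillatory initial data, with errors that decrease algebraically. We know of no earlier method that reaches arbitrary accuracy for an interacting interferometer, provably and at a cost polylogarithmic in its size.

Here we label the parts of the wave function by their dependence on the laser phases, following the phase cycling of magnetic resonance [11]. Unlike momentum, these labels distinguish packets that have equal velocities and different positions. They also remain exact under the nonlinear evolution. We combine them with the displacement-operator description of interferometers [12], commuting vector fields [13] and coherent-state norms [14]. The new ingredient is a uniform localisation estimate for all branches, including parasitic paths and four-wave-mixing products.

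## Theoretical model

### Light pulses as phase-space displacements

We set $\hbar=1$ and consider, in $d\le3$ dimensions and for $0\le t\le t_f$,

$$
i\partial_t\psi=\big(H_0(t)+V(x,t)+g|\psi|^2\big)\psi,\qquad \|\psi(0)\|=1. \tag{1}
$$

Here $H_0$ is a Hermitian polynomial of degree at most two in $x$ and $p$, with propagator $U(t)$. It contains the kinetic energy and any gravity, gravity gradient, rotation or harmonic confinement. The light potential is $V$, and the real constant $g$ includes the atom number.

Fix a reference Gaussian $|0\rangle$ with widths $\sigma_1,\dots,\sigma_d$. Its number states are $|n\rangle$, with $|n|=\sum_i n_i$. Its displacement operators are $D(\alpha)=e^{\alpha\cdot a^\dagger-\bar\alpha\cdot a}$, and $|\alpha\rangle=D(\alpha)|0\rangle$. With $\{\alpha,\beta\}=\operatorname{Im}(\alpha\cdot\bar\beta)$ and $d\alpha=\pi^{-d}d^{2d}\alpha$,

$$
D(\alpha)D(\beta)=e^{i\{\alpha,\beta\}}D(\alpha+\beta),\qquad
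|\langle\alpha|\beta\rangle|=e^{-|\alpha-\beta|^2/2},\qquad
\int|\alpha\rangle\langle\alpha|\,d\alpha=1 .
$$

The Heisenberg equations of $H_0$ are linear, so

$$
U^\dagger e^{iq\cdot x}U=e^{iq\cdot x_c(t)}D(\alpha_t(q)),\qquad \alpha_t(q)=S_t\Sigma_t^{1/2}q. \tag{2}
$$

Here $x_c$ and $\Sigma_t$ are the mean position and position covariance of $U(t)|0\rangle$. The matrix $S_t$ is unitary because the components of $x$ commute. Every state $U(t)|\alpha\rangle$ has the same peak density $\rho(t)=(2\pi)^{-d/2}(\det\Sigma_t)^{-1/2}$.

### Interferometer geometries and branches

Choose $\beta_1,\dots,\beta_r\in\mathbb C^d$. For $b\in\mathbb Z^r$, put $\beta(b)=\sum_jb_j\beta_j$ and $|b|=\max_j|b_j|$. We give each plane-wave component of the light potential a label $\ell\in\mathbb Z^r$ and define

$$
V_\theta(x,t)=\sum_\ell e^{i\ell\cdot\theta}\int\mu_\ell(dq,t)\,e^{iq\cdot x},\qquad
\delta=\alpha_t(q)-\beta(\ell). \tag{3}
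$$

The measures satisfy $\mu_{-\ell}(-dq,t)=\overline{\mu_\ell(dq,t)}$, so $V_\theta$ is real. The given potential corresponds to $\theta=0$. Other points $\theta$ of the torus $\mathbb T^r$ describe shifted laser phases.

For $P$ pulses with lattice vectors $K_j$ and central times $t_j$, one can always take $r=P$ and $\beta_j=\alpha_{t_j}(K_j)$. Components of pulse $j$ near $\pm K_j$ receive the label $\pm e_j$, and those near zero receive the label $0$. For a component near $K_j$,

$$
|\delta|\le|\alpha_t(q-K_j)|+|\alpha_t(K_j)-\alpha_{t_j}(K_j)| .
$$

The first term is the phase spread of a beam distortion across the reference cloud. The second is the Doppler phase spread accumulated during the pulse. Neither involves the arm separation. In free fall, $\alpha_t$ is affine in $t$, so a Mach–Zehnder sequence needs only $r=2$, with labels $(1,-1)$, $(1,0)$ and $(1,1)$.

Let $\psi_\theta$ solve (1) with potential $V_\theta$ and the given initial state. By a solution we mean one that is smooth in $\theta$, of Schwartz class in $x$, and continuous in time in this class. Fourier expansion in $\theta$ defines envelopes $\varphi_b$ through

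$$
u(t,\theta)=U(t)^\dagger\psi_\theta(t)=\sum_b e^{ib\cdot\theta}D(\beta(b))\varphi_b(t),\qquad
\varphi_b=\sum_nc_{b,n}|n\rangle. \tag{4}
$$

The functions $e_{b,n}=e^{ib\cdot\theta}D(\beta(b))|n\rangle$ are an orthonormal basis of $L^2(\mathbb T^r\times\mathbb R^d)$, with normalised measure on the torus. This holds even when branches overlap in space. We denote the norm of this space by $\|\cdot\|$.

### Reduced equations

Let $\Pi$ project onto the modes with $|b|+\sqrt{|n|}\le R$. Their number is

$$
N\le(2R+1)^r(R^2+1)^d .
$$

With $\mathcal V=U^\dagger V_\theta U$ and $\mathcal N(v)=U^\dagger(|Uv|^2Uv)$, the simulator solves

$$
i\dot v=\Pi\big(\mathcal Vv+g\mathcal N(v)\big),\qquad v(0)=\Pi u(0), \tag{5}
$$

and returns $U(t)v(t,\theta)$. One run therefore gives the whole fringe.

The coefficients of (5) follow from

$$
D(\beta(b+\ell))^\dagger D(\alpha_t(q))D(\beta(b))=e^{i\xi_b}D(\delta),\qquad
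\xi_b=\{\alpha_t(q),\beta(2b+\ell)\}-\{\beta(\ell),\beta(b)\}. \tag{6}
$$

The light couples $(b,n')$ to $(b+\ell,n)$ with coefficient

$$
\int\mu_\ell(dq,t)\,e^{iq\cdot x_c+i\xi_b}\langle n|D(\delta)|n'\rangle. \tag{7}
$$

By Fourier inversion, the mean field $g|\psi_\theta|^2$ also has the form (3), with

$$
\mu^{\rm mf}_\ell(dq,t)=\frac{g\,dq}{(2\pi)^d}\,e^{-iq\cdot x_c}\sum_be^{-i\xi_b}\langle\varphi_b|D(-\delta)|\varphi_{b+\ell}\rangle. \tag{8}
$$

## Results

### Accuracy and cost for a general interferometer

Fix $s_0\in(0,1]$. Three dimensionless quantities control the error:

$$
B=\int e^{s_0|\alpha|}|\langle\alpha|\psi(0)\rangle|\,d\alpha,
$$

$$
A=\int_0^{t_f}a(t)\,dt,\qquad a(t)=\sum_\ell\int|\mu_\ell|(dq,t)\,e^{s_0(|\ell|+|\delta|)},
$$

$$
\Phi=|g|\int_0^{t_f}\Big(\rho(t)+\sup_{x,\theta}|\psi_\theta(x,t)|^2\Big)dt .
$$

The number $B$ describes the initial shape. It is finite for some $s_0$ whenever the position and momentum wave functions decay exponentially. The number $A$ is the pulse area, weighted by Doppler and distortion phases. The number $\Phi$ is the mean-field phase accumulated at peak density. None of them has to be small.

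Unless stated otherwise, constants $C$ depend only on $d,r,s_0$ and upper bounds for $A,B,\Phi$. We take $0<\varepsilon<1$.

**Theorem 1.** *There are constants $C$, $R_0$ and $s>0$, depending only on these quantities, with the following property. Let $R\ge R_0$. Let $v(t)$ lie in the range of $\Pi$, start from $\Pi u(0)$, and satisfy (5) up to a defect $f$ with $\int_0^{t_f}\|f\|\,dt\le e^{-R}$. Then*

$$
\sup_{t,\theta}\|\psi_\theta(t)-U(t)v(t,\theta)\|_{L^2(\mathbb R^d)}\le Ce^{-sR/3}.
$$

*In particular, error $\varepsilon$ requires at most $C\ln^{r+2d}(2/\varepsilon)$ amplitudes.*

The bound includes the phase of the wave function, and every detection probability is correct to within $3\varepsilon$. It makes no distinction between the Raman–Nath, Bragg and Bloch regimes.

To count all operations, we also need regularity in time. We say that the data have *size* $\Lambda\ge1$ if $|\beta_j|\le e^\Lambda$ and $[0,t_f]$ splits into at most $\Lambda$ intervals of the following kind. Rescale the interval to $[-1,1]$, which multiplies $V$ and $g$ by its half-length. Then:

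- The potential is a sum of at most $\Lambda$ plane waves $\mu(t)e^{iq\cdot x}$, each with fixed $q$ and label.
- The functions $g\rho$, $\mu e^{iq\cdot x_c}$, $e^{\pm i\{\alpha_t(q),\beta_j\}}$ and the entries of $\operatorname{Re}S_t$ and $\operatorname{Im}S_t$ extend holomorphically to $|t|\le2$, with modulus at most $e^\Lambda$.
- The components of $\operatorname{Re}\delta$ and $\operatorname{Im}\delta$ extend likewise, with modulus at most $\Lambda$.

The input consists of the $\beta_j$, the Taylor coefficients of these functions and the initial amplitudes. We count arithmetic operations, comparisons and evaluations of elementary functions on real numbers.

**Theorem 2.** *For data of size $\Lambda$, an approximation as in Theorem 1 with error $\varepsilon$ can be computed deterministically on all of $[0,t_f]$ in at most $C(\Lambda+\ln(2/\varepsilon))^p$ operations. The exponent $p$ depends only on $d$ and $r$.*

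Both theorems are proved in the section on scalability. We first treat two cases in which no assumption on the unknown solution remains.

### Non-interacting atoms in distorted beams

For $g=0$ the constants can be made explicit.

**Proposition.** *Let $g=0$ and $\psi(0)=|0\rangle$. Suppose that all light components have $|\ell|\le1$ and $|\delta|\le\eta$, and put $A_0=\int dt\sum_\ell\int|\mu_\ell|$. Use (5) with the cutoffs $|b|\le R$ and $|n|\le n_*$, where $R\ge A_0$ is an integer and $\sqrt{n_*}\ge R\eta$. For all $t$ and $\theta$, the error is at most*

$$
2\Big(\frac{eA_0}{R+1}\Big)^{R+1}+A_0e^{A_0}e^{-(\sqrt{n_*}-R\eta)^2/2}. \tag{9}
$$

*Proof.* The occupation $|n|$ of a coherent state is Poisson distributed with mean $|\alpha|^2$. The Chernoff bound and $\ln x\le x-1$ give

$$
\Pr(|n|=m)\le e^{-|\alpha|^2}(e|\alpha|^2/m)^m\le e^{-(\sqrt m-|\alpha|)^2}. \tag{10}
$$

The same bound holds for $\Pr(|n|\ge m)$ when $m\ge|\alpha|^2$.

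Compare the Dyson series of the exact and truncated evolutions. Order $j$ has total weight at most $A_0^j/j!$. The orders above $R$ in the two series contribute at most the first term of (9).

For $j\le R$, the cutoff in $b$ is never active. By (6), an exact term is a phase times $D(\delta_j)\cdots D(\delta_1)|0\rangle$ in a single branch. The truncated term has a projection after each factor. Every intermediate exact state is coherent, with amplitude at most $R\eta$. Telescoping and (10) bound the difference by $je^{-(\sqrt{n_*}-R\eta)^2/2}$. Summing with weights $A_0^j/j!$ gives the second term. ∎

Error $\varepsilon$ is thus reached with $R=\lceil e^2A_0+\ln(4/\varepsilon)\rceil$ and $\sqrt{n_*}\ge R\eta+\sqrt{4A_0+2\ln(2/\varepsilon)}$, for any $H_0$. A first-order Mach–Zehnder sequence has $A_0\approx2\pi$ once the uniform light shift is removed.

### Freely falling interacting condensate

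Take $d=3$ and any $g\ge0$. In the freely falling frame, let

$$
H_0=\frac{p^2}{2M},\qquad V=\sum_{j=1}^P\big(\Omega_j(t-t_j)e^{iK_j\cdot x}+\text{c.c.}\big).
$$

Each $\Omega_j$ has compact support and consists of finitely many pieces, each analytic on its closed interval. This includes truncated Gaussian Bragg pulses, double-Bragg pulses and chirped Bloch lattices.

**Corollary.** *Fix $M$, $g$, the $K_j$, the pulse shapes and an initial state with $B<\infty$. There is a constant $C$, independent of $t_f$ and of the pulse times $t_j\in[0,t_f]$, such that error $\varepsilon$ is reached with at most*

$$
C\ln^{P+6}(2/\varepsilon)\ \text{ amplitudes}\qquad\text{and}\qquad C\ln^p\!\big((2+t_f)/\varepsilon\big)\ \text{ operations}.
$$

*Proof.* Take $r=P$ and $\beta_j=\alpha_{t_j}(K_j)$. With $T_i=2M\sigma_i^2$, we have $\alpha_t(q)_i=i\sigma_i(1+it/T_i)q_i$. Hence $\delta$ depends only on $t-t_j$, and $A$ is uniformly bounded. Also $\int_0^\infty\rho\,dt<\infty$, because $\rho$ decays as $t^{-3}$. We next bound the other term of $\Phi$.

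The energy $E=\|\nabla\psi_\theta\|_2^2/2M+g\|\psi_\theta\|_4^4/2$ obeys $|\dot E|\le\|\nabla V_\theta\|_\infty\sqrt{2E/M}$. The solution is therefore global, and it is bounded in $H^1$ uniformly in $\theta$ and the pulse times. Standard persistence of regularity makes it a solution in the sense used here [16].

We use two published estimates in $\mathbb R^3$:

- Without a potential, a solution of the repulsive cubic equation satisfies $\|\psi\|_{L^2_t(\mathbb R;W^{1,6})}\le C(\|\psi(0)\|_{H^1})$ [13,15,16].
- A solution of the free equation with a source is bounded in $L^\infty_tH^1\cap L^2_tW^{1,6}$ by its initial $H^1$ norm plus the norm of the source in $L^1_tH^1+L^2_tW^{1,6/5}$, with a constant independent of the interval [17].

The first estimate covers each of the at most $P+1$ drift intervals, whatever its length. On a pulse interval $I$, the second applies, because $\|V_\theta\psi\|_{L^1_tH^1}$ is bounded and

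$$
\big\||\psi|^2\psi\big\|_{L^2_tW^{1,6/5}}\le C|I|^{1/2}\|\psi\|^3_{L^\infty_tH^1}.
$$

Since $W^{1,6}\subset L^\infty$, this bounds $\sup_\theta\int\|\psi_\theta\|_\infty^2dt$.

To move the supremum inside the integral, differentiate (1) in $\theta$. Each derivative solves the linearised equation, with a source built from lower derivatives. The product rule gives

$$
\|f_1f_2f_3\|_{L^1_tH^1}\le C\sum_i\|f_i\|_{L^\infty_tH^1}\prod_{j\ne i}\|f_j\|_{L^2_tL^\infty}.
$$

Split $[0,t_f]$ into a uniformly bounded number of intervals on which $\|\psi_\theta\|_{L^2_tL^\infty}$ and $\int\|V_\theta\|_{W^{1,\infty}}dt$ are small. Every term containing the highest derivative then carries a small factor and can be absorbed in the second estimate. By induction, all $\theta$-derivatives up to order $P$ are uniformly bounded in $L^\infty_tH^1\cap L^2_tW^{1,6}$. The embedding $H^P(\mathbb T^P)\subset L^\infty(\mathbb T^P)$ now bounds $\Phi$.

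It remains to find $\Lambda$. The only complex singularities of $\rho$ and $S_t$ are at $\pm iT_i$. During drifts we can therefore use intervals whose length is a small multiple of $t+\min_iT_i$. The pulses need a fixed number of intervals. On these, $\delta$ is bounded, and $\{\alpha_t(K_i),\beta_j\}$ is a real affine function with fixed slope. Finally, $|\beta_j|\le C(1+t_f)$. Thus $\Lambda=\mathcal O(\ln(2+t_f))$, and Theorems 1 and 2 apply. ∎

## Scalability and numerics

### Localisation of the branches

For a function of the form (4), define

$$
F(b,\alpha)=|\langle\alpha|\varphi_b\rangle|,\qquad w=|b|+|\alpha|,\qquad
[u]_s=\sum_b\int e^{sw}F\,d\alpha .
$$

In particular $[u(0)]_{s_0}=B$. Expanding each envelope in coherent states gives, for every $\theta$,

$$
\|u(\theta)\|_{L^2(\mathbb R^d)}\le[u]_0,\qquad \|Uu(\theta)\|_\infty\le\sqrt\rho\,[u]_0. \tag{11}
$$

By (10), $|\langle n|\alpha\rangle|\le e^{-(\sqrt{|n|}-|\alpha|)^2/2}$. Since $-x^2/2\le s^2/2-sx$, it follows for $0\le s\le1$ that

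$$
|c_{b,n}|\le e^{1/2}e^{-s(|b|+\sqrt{|n|})}[u]_s,\qquad
[e_{b,n}]_0\le C\big(1+\sqrt{|n|}\big)^{2d}. \tag{12}
$$

The first lemma rests on a symmetry. Displacing the atoms in phase space is equivalent to shifting the laser phases, up to the mismatch $\delta$, and the interaction respects this equivalence exactly.

**Lemma 1.** *There is a constant $B_*\ge B$ such that $[u(t)]_0\le B_*$ for all $t\le t_f$.*

*Proof.* Let $Z$ run through the $r$ operators $\partial_{\theta_j}$ and the $2d$ operators

$$
Z_\zeta=\zeta\cdot a^\dagger-\bar\zeta\cdot a-2\sum_j\{\zeta,\beta_j\}\partial_{\theta_j},
$$

where $\zeta$ is a coordinate vector of $\mathbb C^d$ or $i$ times one. On the envelope $\varphi_b$, they act as $ib_j$ and as $\zeta\cdot a^\dagger-\bar\zeta\cdot a$, respectively. The large displacements $\beta(b)$ cancel.

Commuting $Z$ with a light component $e^{i\ell\cdot\theta}D(\alpha_t(q))$ multiplies that component by $i\ell_j$ or by $2i\{\zeta,\delta\}$. Consequently,

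$$
\|Z^k\mathcal Vu\|\le C_ka(t)\sum_{j\le k}\|Z^ju\|. \tag{13}
$$

In the Schrödinger picture, $\tilde Z=UZU^\dagger$ is a constant real vector field in $(x,\theta)$ plus $i$ times a real affine function. It is anti-Hermitian and obeys

$$
\tilde Z(f_1\bar f_2f_3)=(\tilde Zf_1)\bar f_2f_3+f_1\overline{\tilde Zf_2}\,f_3+f_1\bar f_2\,\tilde Zf_3. \tag{14}
$$

Write $\Psi(x,\theta)=\psi_\theta(x)$, and put $p_j=2k/j$ and $x_j=\|\tilde Z^j\Psi\|_{L^{p_j}}$, with $p_0=\infty$. For $1\le j<k$, integration by parts as in [18] gives

$$
\int|\tilde Z^j\Psi|^{p_j}\le(p_j-1)\int|\tilde Z^{j-1}\Psi|\,|\tilde Z^j\Psi|^{p_j-2}\,|\tilde Z^{j+1}\Psi| .
$$

Hölder's inequality yields $x_j^2\le(p_j-1)x_{j-1}x_{j+1}$, and hence $x_j\le C_kx_0^{1-j/k}x_k^{j/k}$. These constants do not depend on the coefficients of $\tilde Z$. Applying (14) $k$ times and using Hölder's inequality again, we obtain

$$
\|Z^k\mathcal N(u)\|\le C_k\|\Psi\|_\infty^2\|Z^ku\|. \tag{15}
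$$

Now fix $k=r+2d$ and set $\mathcal E=\sum_Z\sum_{j\le k}\|Z^ju\|$. The operators $Z$ do not depend on time, and $i\dot u=\mathcal Vu+g\mathcal N(u)$. Estimates (13) and (15), with Grönwall's inequality, give $\mathcal E(t)\le\mathcal E(0)e^{C(A+\Phi)}$. By (12), $\mathcal E(0)\le CB$.

Under the measure $|\langle\alpha|\varphi\rangle|^2d\alpha$, each real coordinate of $\alpha$ is distributed as the corresponding quadrature of $\varphi$ plus an independent Gaussian of fixed variance. Therefore

$$
\sum_b\int(1+w)^{2k}F^2\,d\alpha\le C\mathcal E^2 .
$$

As $2k>r+2d$, the Cauchy–Schwarz inequality gives $[u]_0\le C\mathcal E$. ∎

**Lemma 2.** *There is a constant $s\in(0,s_0]$ such that $[u(t)]_s\le2B_*$ for all $t\le t_f$.*

*Proof.* For $L>0$, use the bounded weight $\mathsf w=e^{s\min(w,L)}$ and define

$$
y(t)=\sum_b\int(\mathsf w-1)F\,d\alpha .
$$

This function is continuous. Convexity gives $e^{sx}-1\le(s/s_0)e^{s_0x}$ for $x\ge0$, so $y(0)\le(s/s_0)B_*$. We estimate its growth while $y\le B_*$.

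By (6), each potential component in Duhamel's formula translates $F$ by $(\ell,\delta)$. This multiplies the weight by at most $e^{s(|\ell|+|\delta|)}$. The light therefore contributes to the growth of $y$ at a rate of at most

$$
a(t)\big(y+2(s/s_0)B_*\big).
$$

For the mean field, expand both envelopes in (8) in coherent states, located at $(b_2,\alpha_2)$ and $(b_3,\alpha_3)$ with $\ell=b_3-b_2$. Their matrix element has modulus $e^{-|\zeta|^2/2}$, where $\zeta=\alpha_3-\alpha_2-\delta$. Moreover,

$$
|\ell|+|\delta|\le w_2+w_3+|\zeta| .
$$

If the mean field acts on a component at $(b_1,\alpha_1)$, the resulting weight minus one is thus at most

$$
(\mathsf w_1\mathsf w_2\mathsf w_3-1)+s\,e^{|\zeta|}\,\mathsf w_1\mathsf w_2\mathsf w_3 .
$$

By (2), $|\zeta|^2\ge(q-q_0)^T\Sigma_t(q-q_0)$ for some real $q_0$. Using $|\zeta|\le1+|\zeta|^2/4$, we find

$$
\int\frac{dq}{(2\pi)^d}\,e^{-|\zeta|^2/2+|\zeta|}\le c_d\,\rho(t),\qquad c_d=2^{d/2}e .
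$$

The mean field hence contributes at a rate of at most

$$
c_d|g|\rho\,\Big((1+s)([u]_0+y)^3-[u]_0^3\Big)\le c_d|g|\rho\,\big(7B_*^2y+8sB_*^3\big).
$$

Grönwall's inequality now gives

$$
y(t)\le\frac s{s_0}B_*\big(1+2A+8c_d\Phi B_*^2\big)\,e^{A+7c_d\Phi B_*^2}.
$$

Choose $s$ so that the right side equals $B_*/2$. Then $y$ never reaches $B_*$. This choice is independent of $L$, so monotone convergence completes the proof. ∎

### Convergence

*Proof of Theorem 1.* Lemma 2 and (12) give

$$
[\Pi u]_0\le C,\qquad [(1-\Pi)u]_0\le Ce^{-sR/2}.
$$

Put $z=v-\Pi u$. Since $z$ lies in the range of $\Pi$, (12) and the Cauchy–Schwarz inequality give $[z]_0\le CR^{2d}\sqrt N\,\|z\|$.

While $[z]_0\le1$, both $Uu$ and $Uv$ are bounded pointwise by $C\sqrt\rho$, according to (11). Hence $\|\mathcal N(v)-\mathcal N(u)\|\le C\rho\|v-u\|$. Also $\|\mathcal V\|\le a(t)$. Subtracting the projected exact equation from (5), we get

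$$
\frac d{dt}\|z\|\le C\big(a+|g|\rho\big)\big(\|z\|+e^{-sR/2}\big)+\|f\|,\qquad z(0)=0 .
$$

Thus $\|z\|\le Ce^{-sR/2}$, and so $[z]_0\le Ce^{-sR/3}$. For $R\ge R_0$ this is smaller than one, so the estimate holds up to $t_f$. The first inequality of (11), applied to $u-v$, proves the theorem. ∎

### Time complexity analysis

Equation (5) still contains recoil phases, which oscillate while branches overlap. We first isolate them.

The term $c_{b_1,n_1}\bar c_{b_2,n_2}c_{b_3,n_3}$ drives only the branch $b_4=b_1-b_2+b_3$. Put $\ell=b_3-b_2$ and $\ell'=b_1-b_2$. By (7) and (8), its coefficient in the equation for $c_{b_4,n_4}$ is $gW$, where

$$
W=\int\frac{dq}{(2\pi)^d}\,e^{i\{2\alpha_t(q)-\beta(\ell),\,\beta(\ell')\}}\langle n_4|D(\delta)|n_1\rangle\langle n_2|D(-\delta)|n_3\rangle .
$$

Write $S_t^\dagger\beta(\ell)=Y+iX$ and $S_t^\dagger\beta(\ell')=Y'+iX'$ with real vectors, and substitute $y=\Sigma_t^{1/2}q-Y$. Then $\delta=S_t(y-iX)$, and the phase becomes $-2y\cdot X'-X\cdot Y'-Y\cdot X'$. Each matrix element is $e^{-|\delta|^2/2}$ times a polynomial in $\delta$ and $\bar\delta$. The Gaussian integral gives

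$$
W=\rho\,e^{-i(X\cdot Y'+Y\cdot X')}\,e^{-|X|^2-|X'|^2}\,\mathcal P(X,X',S_t,\bar S_t). \tag{16}
$$

The polynomial $\mathcal P$ has degree at most $8R^2$ in a fixed number of variables. Its coefficients are bounded by $e^{\operatorname{poly}(R)}$ and can be computed in $\operatorname{poly}(R)$ operations. Since $W$ is an overlap of four normalised modes, (11) and (12) also give $|W|\le C\rho R^{4d}$.

The phase in (16) is bilinear in $\ell$ and $\ell'$. It can therefore be written as $m\cdot\chi(t)$, with $m=(\ell_j\ell'_k)\in\mathbb Z^{r^2}$ and only $r^2$ real functions $\chi_{jk}$.

We integrate such equations by a modulated Fourier expansion [19] whose coefficients are found as in Levin's method [20]; see [21] for vanishing frequencies. We claim no novelty for this tool and prove the version needed. For a polynomial, $\|\cdot\|_1$ denotes the sum of the moduli of its coefficients.

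**Lemma 3.** *Consider at most $L$ polynomials $f$, of degree at most $L$ and with $\|f\|_1\le e^L$. Let $\kappa,h_0\in(0,1]$. Call $h$ admissible at $t_0$ if all of them satisfy, as polynomials in $z$,*

$$
\|f(t_0+hz)-f(t_0)\|_1\le\kappa\max(1,|f(t_0)|).
$$

*Starting at $-1$, repeatedly choose the largest admissible $h\in\{h_0,h_0/2,\dots\}$ and advance by $h/2$. This covers $[-1,1]$ in $\operatorname{poly}(L,1/\kappa,1/h_0)$ operations.*

*Proof.* Every $h\le h_*=\kappa(2e)^{-L}$ is admissible, by the binomial theorem. Let $\varrho$ be the distance from $t_0$ to the nearest root of the nonconstant polynomials. Factorisation shows that every $h\le\kappa\varrho/2L$ is also admissible, since $(1+h/\varrho)^L-1\le\kappa$.

Assign each step to its nearest root. There are at most $L^2$ roots. For each, the distance from $t_0$ to its real part lies below $h_*$, above one, or in one of $\mathcal O(\ln(1/h_*))$ dyadic ranges. Each of these ranges contains $\mathcal O(L/\kappa+1/h_0)$ steps. Each step needs $\mathcal O(\ln(1/h_*))$ trials. ∎

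**Lemma 4.** *On $[-1,1]$, consider*

$$
\dot c=\sum_\iota p_\iota(t)\,e^{im_\iota\cdot\chi(t)}\,T_\iota(c),\qquad c\in\mathbb C^N,\quad m_\iota\in\mathbb Z^{r^2}. \tag{17}
$$

*Each $T_\iota$ is a coordinate vector times a monomial of degree one or three in $c,\bar c$. The $p_\iota$ are polynomials and the $\chi_{jk}$ are real polynomials. Suppose that $L\ge2$ bounds $N$, the number of terms, all degrees, $|m_\iota|$, $\int|p_\iota|$ and $\ln\|\chi_{jk}\|_1$. Then $\operatorname{poly}(L)$ operations produce a continuous, piecewise smooth approximate solution with prescribed initial value. Its integrated defect is at most $e^{-L}$, up to the first time its norm exceeds two.*

*Proof.* Let $Q=C_1L$ be an integer, with $C_1$ large. Choose the steps by Lemma 3 for the polynomials $m\cdot\dot\chi$ with $|m|\le QL$, taking $\kappa=1/8Q$. The value of $h_0$ is fixed below.

On a step $t=t_0+hz$, with $0\le z\le1/2$, we seek

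$$
c=\sum_{|m|\le QL}e^{im\cdot(\chi(t)-\chi(t_0))}y_m(z),\qquad \deg y_m\le Q .
$$

We use the norm $\|y\|_*=\sum_m2^{|m|/L}\|y_m\|_1$, summed over components. It is submultiplicative and invariant under conjugation. Let $\mathcal F(y)$ be the right side of (17), multiplied by $h$ and written in the same form.

The Legendre expansion gives $\max|p_\iota|\le(L+1)^2L$ on $[-1,1]$. Markov's inequality then gives $\|p_\iota(t_0+hz)\|_1\le e(L+1)^2L$ for $h\le L^{-2}$. On the ball $\|y\|_*\le4L$, the map $\mathcal F$ is therefore Lipschitz with constant $\mathcal O(hL^6)$. Choose $h_0$ as a small multiple of $1/(QL^6)$, so that this constant is at most $1/8Q$.

For real $\omega$ and $n<Q$, define a linear map by

$$
G_\omega z^n=
\begin{cases}
\displaystyle\sum_{j=0}^n\frac{(-1)^j\,n!}{(n-j)!}\,\frac{z^{n-j}}{(i\omega)^{j+1}},& n+1\le|\omega|,\\[3mm]
\displaystyle\sum_{j=n+1}^Q(-i\omega)^{j-n-1}\frac{n!}{j!}\,z^j,& n+1>|\omega|.
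\end{cases}
$$

There are at most $Q$ terms, each with coefficient at most $1/\max(1,|\omega|)$ in modulus. Hence $\|G_\omega\|\le Q/\max(1,|\omega|)$. Direct differentiation shows that $(\partial_z+i\omega)G_\omega z^n-z^n$ is a multiple of $z^Q$, with coefficient at most one in modulus.

Put $\omega_m(z)=h\,m\cdot\dot\chi(t_0+hz)$ and

$$
\mathcal R_m(y)=\mathcal F_m(y)-i\big(\omega_m-\omega_m(0)\big)y_m .
$$

Let $\mathcal T$ discard the terms with $|m|>QL$ and those of degree at least $Q$. Define

$$
k_m=G_{\omega_m(0)}\mathcal T\mathcal R_m(y),\qquad
\Gamma(y)_m=k_m+\delta_{m,0}\Big(c(t_0)-\sum_{m'}k_{m'}(0)\Big).
$$

Admissibility gives $\|\omega_m-\omega_m(0)\|_1\le\kappa\max(1,|\omega_m(0)|)$. Thus $\Gamma$ has Lipschitz constant at most $2(1/8+1/8)=1/2$. Since $\|\Gamma(0)\|_*\le2\sqrt N\le2L$, it preserves the ball.

Iterate $Q$ times from zero to obtain $y$, and output $y^+=\Gamma(y)$. This output has exactly the required value at $z=0$, and $\|y^+-y\|_*\le2L\,2^{-Q}$. Its defect consists of three parts: the $z^Q$ terms left by $G$, the discarded terms $(\mathcal T-1)\mathcal R(y)$, and $\mathcal R(y)-\mathcal R(y^+)$.

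On $0\le z\le1/2$, each part gains a factor $2^{-Q}$. It comes from the power of $z$, from the weight in $m$, or from the iteration. The remaining factors are bounded by $e^L\operatorname{poly}(Q)$. There are $\operatorname{poly}(Q)$ steps, each costing $\operatorname{poly}(Q)$ operations. For large $C_1$, the total defect is below $e^{-L}$. ∎

*Proof of Theorem 2.* Take $R=C\ln(2/\varepsilon)$. Here "poly" means polynomial in $R+\Lambda$. We reduce (5) to the form (17) on each of the given intervals, changing each coefficient by at most $e^{-R}/(100\Lambda N^4)$.

The linear coefficients (7) are holomorphic for $|t|\le2$ and bounded there by $e^{\rm poly}$. We replace them by Taylor polynomials of degree poly, computed by power-series arithmetic. These terms have $m_\iota=0$.

In the cubic coefficients $gW$, we replace $g\rho$, $\operatorname{Re}S_t$ and $\operatorname{Im}S_t$ by their Taylor polynomials. By (16), the coefficients are Lipschitz in these real arguments, with constant $e^{\rm poly}$ on the relevant range. Degree poly again suffices. The functions $X$, $Y$ and $\chi$ are now real polynomials.

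Next apply Lemma 3, with $\kappa=1/2$ and $h_0=1$, to the components of $X$ for all $|\ell|\le2R$. Fix a sufficiently large threshold $L_0=\text{poly}$. On each resulting piece, the modulus of a component stays above $L_0$ if it starts at or above $2L_0$. Otherwise it stays below $3L_0$.

If some component of $X$ or $X'$ stays above $L_0$, the Gaussian in (16) brings the coefficient below the tolerance, and we drop it. Otherwise we replace the Gaussian by a Taylor polynomial of degree poly in $|X|^2+|X'|^2$.

After rescaling, each piece carries a system of the form (17), with

$$
\int|p_\iota|\le A+C\Phi R^{4d}+1 .
$$

We apply Lemma 4 on successive pieces, with a sufficiently large $L=\text{poly}$. As long as $\|v\|\le2$, the changes of coefficients and the integration each contribute at most $e^{-R}/2$ to the integrated defect. The vector field of (5) conserves the norm, so $\|v\|\le1+e^{-R}<2$ throughout. Theorem 1 bounds the error, and the total cost is poly. ∎

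Table 1 compares the resulting scalings.

| Method | Distorted beams | Mean field | Unknowns | Total operations |
|---|---|---|---|---|
| Split-operator grid [1] | yes | yes | at least $\propto T$ | at least $\propto T\log T$ |
| Momentum families, fully resolved [3] | no | no | $\propto T$ | at least $\propto T$ |
| This work | yes | yes | $\mathcal O(\ln^{P+6}(2/\varepsilon))$ | $\operatorname{poly}(\ln(T/\varepsilon))$ |

**Table 1.** The last two columns refer to fixed plane-wave pulses in free fall, as the interrogation time $T$ grows. The last row is the three-dimensional Corollary. Distorted beams are covered by Theorems 1 and 2 through $A$ and $\Lambda$.

## Conclusion

The ratio of arm separation to wavelength need not set the cost of simulating an atom interferometer. The branches defined by the laser phases stay exponentially localised, with or without interactions, and a polylogarithmic number of amplitudes describes them with a proven error bound. For a repulsive condensate in free fall, this reduces the dependence on the interrogation time from at least linear to polylogarithmic.

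These are asymptotic results, and we have not implemented the method. The exponents grow with the number $r$ of independent pulse displacements and have not been optimised. With interactions, the constants from our proof grow doubly exponentially in $A$ and $\Phi$, so we do not claim a practical advantage at any particular size. The parameter $A$ grows if the cloud expands over more beam ripples, and $\Phi$ grows with time in a trap or guide. We expect that cutoffs exploiting the detuning of high diffraction orders, together with a reference Gaussian that follows the interacting expansion, would reduce the constants considerably.
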